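# Uniqueness of Best Uniform Rational Approximants to Algebraic Functions and Cauchy Integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider best rational approximation in the uniform norm on a Jordan domain with analytic boundary, a problem that may have several solutions. We show that the best approximant of large degree $n$ to an algebraic function is unique whenever it improves by a fixed factor on the error in degree $n-1$. Such degrees occur with bounded gaps. Uniqueness holds in all large degrees for Markov functions on symmetric domains, for complex Cauchy integrals of Szegő class over a symmetric arc, and for the exponential on a disk. In each case the best approximants interpolate the function at least $2n+1$ times. The proofs use multipliers that are unimodular on a contour and vanish asymptotically off it.

## 1. Introduction

Chebyshev's theory gives a complete account of best real rational approximation on a segment: the solution is unique and is recognized by equioscillation. In the complex domain only existence survives. It was proved by J. L. Walsh [Wa], who also found that the solution need not be unique. Uniqueness fails for real functions on a segment once complex coefficients are allowed [SV], and for holomorphic functions on a disk [GT]. Sufficient conditions for uniqueness are known [Ru, TI], and were recently related to duality in [Zh]. However, they are stated in terms of an approximant that has already been found, and must be checked case by case.

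It is then natural to ask whether, for a given function, the best approximant is unique when the degree is large. In $L^2$ of the circle the answer is positive for Markov functions under a Szegő-type hypothesis [BSW], and for certain complex Cauchy transforms [BY2]. Those results rest on the smoothness of the $L^2$ criterion and on the fact that its critical points are interpolants. Neither is available in the uniform norm.

What is known in that norm is of a different nature. For functions with branch points, the $n$-th root behavior of the error was found by A. A. Gonchar and E. A. Rakhmanov [GR], building on work of H. Stahl [St]. The limit distribution of the poles was obtained in [BSY2], where it is pointed out that best approximants are not known to interpolate at all; see also [T2, §3]. Best *meromorphic* approximants are unique [AAK], and their asymptotics for Cauchy integrals on a segment were studied in [BPS, Ya]. L. N. Trefethen [T1] derived from them near-best rational approximants with nearly circular error curves. Such estimates place the best approximants in a small set, but do not reduce that set to a point.

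In the present paper we prove asymptotic uniqueness in the uniform norm. Theorem 1 gives a general criterion. Theorem 2 applies it to every algebraic function, and Theorem 3 to Cauchy integrals and to the exponential. We know of no earlier uniqueness theorem in high degree for these classes.

Our treatment of the branch cut draws on L. Baratchart and M. Yattselev [BY1], who developed a method of J. Nuttall [Nu]. They express the symmetry of an arc through multipliers that stay bounded on the arc and tend to zero off it. The terms carrying these multipliers then drop out of the relevant boundary relation. We use multipliers on two contours.

- On the branch cut, a relation of this kind enters the proof of a maximum principle that is uniform in the degree.
- On the boundary of the domain, Blaschke products let us pass to the limit in the measure that certifies optimality. The outcome is that two best approximants would differ, at the extremal points, by a quantity that oscillates too fast for the nonlinearity of the problem to compensate.

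At degenerate vertices of the cut we also need a Wronskian built from a holomorphic motion. The use of such motions to handle moving targets is due to K. Yamanoi [Ym].

Section 2 states the results, Section 3 collects the tools, and Section 4 contains the proofs. Examples are given in Section 5.

## 2. Main Results

Let $E\subset\mathbb C$ be a closed Jordan domain with analytic boundary $\Gamma$, and let $G=\overline{\mathbb C}\setminus E$. Let $f$ be holomorphic near $E$ and not rational. Set
$$\rho_n=\min\{\|f-r\|_E:\ r \text{ rational},\ \deg r\le n\},\qquad \mathcal N_\gamma=\{n:\ \rho_{n-1}\ge(1+\gamma)\rho_n\},\quad\gamma>0.$$

Fix a conformal map $t=\Psi(z)$ of the unit disk $\mathbb D$ onto $G$. It extends univalently across the unit circle $\mathbb T$. We denote a function by the same letter in both variables, and identify $\mathbb T$ with $\Gamma$. Thus $|z|<1$ is the outside of $E$. The error in meromorphic approximation is
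$$s_n=\inf\{\|f-p/b\|_{L^\infty(\mathbb T)}:\ p\in H^\infty,\ b\text{ a Blaschke product of degree}\le n\}.$$
Clearly $0<s_n\le\rho_n$.

### 2.1. A Criterion for Uniqueness

Let $\mathbb A=\{\lambda\le|z|\le1/\lambda\}$ be an annulus on which $\Psi$ is univalent and $f$ is holomorphic. We call $\beta_n$ *multipliers* if they are holomorphic and zero-free on $\mathbb A$, unimodular on $\mathbb T$ with winding number $n$, and satisfy for some $M$
$$|z\beta_n'/\beta_n|\le Mn\ \text{ on }\mathbb A,\qquad z\beta_n'/\beta_n\ge n/M\ \text{ on }\mathbb T.$$
They are then exponentially small just inside $\mathbb T$ and exponentially large just outside.

Given numbers $\epsilon_n>0$ and functions $v,p\in H^\infty$, put
$$R=fv-p,\qquad A=v/\beta_n,\qquad B=\beta_nR/\epsilon_n.$$
We call $(A,B)$ a *pair of level $n$*. Consider the inequality
$$\max_{|z|=\lambda}|(A,B)|\le M\,\|(A,B)\|_{L^\infty(\mathbb T)}\quad\text{for all pairs of large level.}\tag{2.1}$$
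Up to the value of $M$, it is unaffected if the $\epsilon_n$ are changed by factors bounded above and away from zero.

**Definition.** The function $f$ is *regular* on $E$ if (2.1) holds with $\epsilon_n=s_n$ for some $\lambda$, some $M$ and some multipliers.

**Theorem 1.** *Let $f$ be regular on $E$. Then $\rho_n/s_n\to1$. Moreover, for every $\gamma>0$ and all sufficiently large $n\in\mathcal N_\gamma$, the best approximant $r_n$ of degree at most $n$ is unique. As $n\to\infty$ in $\mathcal N_\gamma$:*

*(i) $|f-r_n|/\rho_n\to1$ in $L^2(\Gamma)$;*

*(ii) every neighborhood of $E$ eventually contains at least $2n+1$ zeros of $f-r_n$.*

### 2.2. Algebraic Functions

No assumption is made here on the position or the order of the branch points.

**Theorem 2.** *Every non-rational algebraic function with a branch $f$ holomorphic near $E$ is regular on $E$. For small $\gamma>0$, the set $\mathcal N_\gamma$ is infinite and has bounded gaps. In particular, there is $L$ such that among any $L$ consecutive degrees there is one in which the best approximant is unique.*

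Thus non-uniqueness can persist only along degrees for which $\rho_{n-1}/\rho_n\to1$. We do not know whether it does persist there.

### 2.3. Cauchy Integrals and the Exponential

**Theorem 3.** *In each of the following cases $f$ is regular, and the best approximant is unique for all large $n$.*

*(a) $E$ is symmetric about the real line and $f(t)=\int(t-x)^{-1}d\mu(x)$, where $\mu$ is a positive measure with infinite compact support in $\mathbb R\setminus E$.*

*(b) $f(t)=\int_F(t-x)^{-1}e^{i\vartheta(x)}\varpi(x)\,|dx|$, where $F\subset\mathbb C$ is a compact subarc of a hyperbolic geodesic of $G$, with endpoints $a_1,a_2$. Here $\vartheta$ is real and Dini-continuous, $\varpi\ge0$ is integrable, and*
$$\int_F\frac{\log\varpi(x)}{\sqrt{|x-a_1||x-a_2|}}\,|dx|>-\infty.$$

*(c) $E$ is a disk and $f(t)=e^t$.*

Case (a) requires no Szegő condition. In all three theorems the degree from which uniqueness holds is obtained by compactness and is not effective.

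## 3. Auxiliary Material

Throughout, $C$ and $c$ denote positive constants independent of $n$, $v$ and $p$. We write $\Gamma_{\rm out}$ and $\Gamma_{\rm in}$ for the images of circles close to $\mathbb T$ that lie outside and inside $E$, respectively. Both are oriented counterclockwise in the $t$-plane. If $g$ is meromorphic in $G$ with finitely many poles, $\mathcal Pg$ is the rational function such that $g-\mathcal Pg$ is holomorphic in $G$ and vanishes at infinity.

### 3.1. Fundamental Matrices

**Lemma 4.** *Assume (2.1). For large $n$ there are $2\times2$ matrix functions $U_n$, holomorphic and uniformly bounded in the interior of $\mathbb A$, unitary on $\mathbb T$ and of determinant one, such that the pairs of level $n$ are exactly the vectors $U_n\alpha$ with $\alpha\in(H^\infty)^2$.*

*Proof.* A pair equals $V_n(v,p)^T$, where
$$V_n=\begin{pmatrix}1/\beta_n&0\\ \beta_nf/\epsilon_n&-\beta_n/\epsilon_n\end{pmatrix}.$$
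A positive matrix function on $\mathbb T$ that is bounded together with its inverse can be written as $\Theta^*\Theta$, with $\Theta^{\pm1}$ in matrix $H^\infty$ [WM]. Apply this to $V_n^*V_n$. Then $U_n=V_n\Theta^{-1}$ is unitary on $\mathbb T$.

The function $\det\Theta$ is invertible in $H^\infty$ and has constant modulus, so it is constant. We may thus normalize $\det U_n=1$. The columns of $U_n$ are pairs, so (2.1) bounds $U_n$, and hence $U_n^{-1}$, on $\lambda\le|z|<1$. Extend $U_n$ by $U_n(z)=(U_n(1/\bar z)^*)^{-1}$. ∎

### 3.2. Limits of Approximants

Let $b$ be a Blaschke product of degree $n'\le n$ with zeros $z_j$. By Jensen's formula,
$$\frac1{2\pi}\int_0^{2\pi}\log\left|\frac b{\beta_n}(\lambda e^{i\theta})\right|d\theta=(n-n')\log\frac1\lambda+\sum_{|z_j|>\lambda}\log\frac{|z_j|}\lambda.\tag{3.1}$$

**Lemma 5.** *Assume (2.1), and let $U_n\to U$ along a subsequence, to which all limits below refer.*

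*(a) Let $\alpha\in(H^\infty)^2$ and $(A,B)=U\alpha$. Suppose that $A$ extends holomorphically across $\mathbb T$ and is unimodular there, with winding number $-k$. Suppose also that $|B|\le\kappa$ on $\mathbb T$. Then $\limsup\rho_{n-k}/\epsilon_n\le\kappa$.*

*(b) Let $b_n$ be Blaschke products of degree $n'\le n$, let $p_n\in H^\infty$, and suppose that $\limsup\|f-p_n/b_n\|_{\mathbb T}/\epsilon_n\le\kappa$. Let $(A_n,B_n)=U_n\alpha_n$ be the pair of $(b_n,p_n)$. Along a further subsequence, $\alpha_n$ converges locally uniformly to a vector $\alpha$ as in (a), with $k\ge0$. If $k=0$, then $n'=n$, the zeros of $b_n$ stay in a compact subset of $\mathbb D$, and $A_n\to A$ uniformly near $\mathbb T$.*

*Proof.* (a) Let $\varepsilon>0$. Replacing $\alpha(z)$ by $\alpha(rz)$ with $r$ close to $1$, we may assume that $\alpha$ is holomorphic on $\overline{\mathbb D}$ and that $|B/A|<\kappa+\varepsilon$ on $\mathbb T$, the winding number of $A$ being unchanged.

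Let $(v,p)$ correspond to $(A_n,B_n)=U_n\alpha$, and put $g=p/v$. Then $v$ has $n-k$ zeros, so $\deg\mathcal Pg\le n-k$. In a fixed annulus around $\mathbb T$ we have $f-g=\epsilon_n\beta_n^{-2}B_n/A_n$. For $t\in\Gamma$, Cauchy's formula gives
$$(f-\mathcal Pg)(t)=\frac1{2\pi i}\oint_{\Gamma_{\rm out}}\frac{(f-g)(x)}{x-t}\,dx=(f-g)(t)+\frac1{2\pi i}\oint_{\Gamma_{\rm in}}\frac{(f-g)(x)}{x-t}\,dx.$$
The last integral is $O(\epsilon_ne^{-cn})$. This proves (a).

(b) The $\alpha_n$ are bounded because $U_n$ is unitary on $\mathbb T$. So we may assume that they converge locally uniformly and weak$^*$, and then $|B|\le\kappa$.

By (2.1) and (3.1), $A\not\equiv0$, and both $n-n'$ and the number of zeros of $b_n$ near $\mathbb T$ are bounded. We may assume that these numbers are constant and that those zeros converge. Let $\tilde b_n$ be the Blaschke product, positive at $0$, formed by the zeros that tend to $\mathbb T$. Then $\tilde b_n\to1$ locally uniformly in $\mathbb D$.

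The functions $A_n/\tilde b_n$ are unimodular on $\mathbb T$, and are bounded and zero-free in a fixed annulus $\lambda'\le|z|\le1$. By Hurwitz's theorem and the minimum principle, they are bounded below near $\mathbb T$. By reflection they converge to $A$ uniformly near $\mathbb T$. Their winding number is $-k$, with $k=n-n'+\deg\tilde b_n$. ∎

### 3.3. Symmetric Contours

Let $F\subset\mathbb D$ be a finite union of analytic arcs with connected complement. Let $u$ be continuous on $\overline{\mathbb D}$, harmonic off $F$, zero on $F$, and constant on $\mathbb T$ with flux $2\pi$. Write this constant as $\log(1/\tau)$, and put
$$\Phi=e^{u+i\tilde u},\qquad\varphi=\tau\Phi,$$
where $\tilde u$ is the harmonic conjugate of $u$. Near $\mathbb T$ the function $\varphi$ is single-valued and extends by reflection, and the $\varphi^n$ are multipliers.

**Lemma 6.** *If (2.1) holds with $\beta_n=\varphi^n$ and $\epsilon_n=\tau^{2n}$, then $s_n\asymp\tau^{2n}$ and $f$ is regular.*

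*Proof.* If $s_n<\tau^{2(n+j)}$, apply (2.1) and (3.1) at level $n+j$ to a nearly optimal $p/b$. This gives $j\log(1/\lambda)\le\log2M$, whence $s_n\ge c\tau^{2n}$.

If the upper bound failed, there would be $n_j\ge j$ with $s_{n_j+j}>j\tau^{2n_j}$. We may assume that $U_{n_j}\to U$. The first row of $U$ maps $\mathbb T$ onto a proper subset of the projective line. Hence, for a suitable constant vector $\alpha$, the first entry of $U\alpha$ has no zero on $\mathbb T$. The pairs $U_{n_j}\alpha$ then give functions $p/v$ with $n_j+O(1)$ poles and error $O(\tau^{2n_j})$, a contradiction. ∎

The contour $F$ is *symmetric* if the two normal derivatives of $u$ agree on each open arc. In that case $(\partial u)^2$ is holomorphic across the arcs. It is integrable near their endpoints, so it has at most simple poles there. By the normal form of a quadratic differential, each point of $F$ has a local coordinate $\zeta$ in which
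$$u=|\operatorname{Re}\zeta^{k/2}|,\tag{3.2}$$
where $k$ is the number of arcs issuing from the point.

We use the following theorem of Stahl [St]; see also [BSY1, Theorem S].

*If $f$ is algebraic and not rational, there is a symmetric contour $F$ off which $f$ is single-valued and meromorphic. The jump of $f$ does not vanish identically on any arc of $F$.*

### 3.4. Holomorphic Motions

**Lemma 7.** *Let $f_1,\dots,f_d$ be distinct holomorphic germs at $0$, and let $\varepsilon>0$. For small $\delta$ there is a smooth function $X(\eta,y)$ on $\{0<|\eta|\le\delta\}\times\mathbb C$ that vanishes where $\min_j|y-f_j(0)|\ge\varepsilon$ and satisfies*
$$X(\eta,f_j(\eta))=f_j'(\eta),\qquad X_{\bar\eta}+\bar XX_{\bar y}=0,\qquad|X_y|+|X_{\bar y}|\le C/|\eta|.\tag{3.3}$$

*Proof.* Let $T_\eta$ be diffeomorphisms of the plane depending holomorphically on $\eta$, and define their velocity by $X(\eta,T_\eta w)=\partial_\eta T_\eta w$. Differentiation in $\bar\eta$ shows that $X$ satisfies the middle identity of (3.3). That identity is local, and is preserved by substitutions $y\mapsto a(\eta)+b(\eta)y$ with holomorphic $a$ and $b\ne0$.

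We argue by induction on $d$. If the values $f_j(0)$ are not all equal, group the germs by their value and add the corresponding fields, chosen with disjoint supports. We may therefore assume that all $f_j(0)=0$.

Take $T_\eta w=w+\chi(w)f_1(\eta)$, where the cutoff $\chi$ equals $1$ for $|w|\le\varepsilon/2$ and $0$ for $|w|\ge3\varepsilon/4$. Its velocity $X_0$ settles the case $d=1$. For $d>1$, if $X_1$ serves for the germs $f_j-f_1$ and $\varepsilon/4$, then $X_0+X_1(\eta,y-f_1)$ serves for the $f_j$. So we may assume that $f_1\equiv0$.

Write $f_j=\eta^mg_j$ with $m\ge1$ and the values $g_j(0)$ not all equal. Rescaling $\eta$, we make these values small. By the case already treated, there is a field $X_2$ for the $g_j$ that vanishes for $|y|\ge\varepsilon/4$.

Let $s$ be smooth and nonincreasing, equal to $m$ on $[0,\varepsilon/2]$ and to $0$ on $[\varepsilon,\infty)$. Put $y=T_\eta w=w\,\eta^{s(|w|)}$. Since $\partial\log|y|/\partial\log|w|\ge1$, this is a diffeomorphism. Its velocity $s(|w|)\,y/\eta$ is single-valued and obeys the bound in (3.3). The required field is
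$$X=s(|w|)\,y/\eta+\eta^mX_2(\eta,y/\eta^m).\qquad∎$$

## 4. Proofs

### 4.1. Proof of Theorem 1

Lemma 5, applied to nearly optimal meromorphic approximants, gives $\rho_n/s_n\to1$. We may therefore take $\epsilon_n=\rho_n$.

Let $r_1,r_2$ be best approximants for $n\in\mathcal N_\gamma$, not necessarily distinct. It suffices to prove each assertion along some subsequence of an arbitrary sequence of such $n$. We pass to subsequences freely and mostly omit the index $n$.

**Step 1: the poles.** Let $b_j$ be the Blaschke product whose zeros are the poles of $r_j$, and let $(A_j,B_j)=U_n\alpha_j$ be the pair of $(b_j,b_jr_j)$. Lemma 5(b) applies with $\kappa=1$.

We must have $k=0$, for otherwise Lemma 5(a) would give $\rho_{n-1}/\rho_n\to1$. Also, the limit of $\alpha_j$ has no zero in $\mathbb D$. Otherwise we could divide it by a Blaschke factor and reach the same contradiction.

Thus $r_j$ has exactly $n$ poles, and they stay in a compact subset of $\mathbb D$. Set
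$$b=b_1,\quad a=b_2/b_1,\quad e_j=(f-r_j)/\rho_n,\quad Y_j=b^2e_j,\quad\Delta=e_2-e_1.$$
Near $\mathbb T$, the function $a$ converges uniformly to some $a^\infty$, which is unimodular on $\mathbb T$ with winding number zero. The functions $Y_j=A_1^2B_j/A_j$ are uniformly bounded in an annulus $\lambda_1\le|z|\le1$, and $|Y_j|\le1$ on $\mathbb T$. Let $Y_j^\infty$ be their limits. Note that $b_1b_2\Delta=\det(\alpha_1,\alpha_2)$ belongs to $H^\infty$.

**Step 2: the dual measure.** Let $\mathcal T$ be the space of rational functions whose polar divisor is at most twice that of $r_1$. Since $\deg r_1=n$, this is the tangent space at $r_1$ to the rational functions of degree $n$. By the local Kolmogorov criterion, there is a probability measure $\nu$ on $\{t\in\Gamma:|e_1(t)|=1\}$ such that $\sigma=\bar e_1\nu$ annihilates $\mathcal T$. Indeed, otherwise a separation argument would give a direction in $\mathcal T$ along which the error decreases.

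Write $\widehat m(t)=\int(t-x)^{-1}dm(x)$ for a measure $m$, and put $K=\widehat\sigma$. If $X$ is holomorphic in the closed region between $\Gamma_{\rm in}$ and $\Gamma_{\rm out}$, then
$$\int X\,d\sigma=\frac1{2\pi i}\left(\oint_{\Gamma_{\rm out}}-\oint_{\Gamma_{\rm in}}\right)XK\,dt.\tag{4.1}$$
For $h\in\mathcal T$, the function $x\mapsto(h(x)-h(t))/(t-x)$ is again in $\mathcal T$. Hence
$$hK=\widehat{h\sigma}\qquad\text{off }\Gamma.\tag{4.2}$$

Let $\sigma_\infty$ be the weak$^*$ limit of $\bar Y_1\nu=b^{-2}\sigma$. Its total variation is at most $1$. For fixed $k\ge0$ we have $\mathcal P(z^kb^{-2})\in\mathcal T$. Moreover, $z^kb^{-2}-\mathcal P(z^kb^{-2})$ is a Cauchy integral of $z^kb^{-2}$ over $\Gamma_{\rm in}$, so it is $O(e^{-cn})$ on $\overline G$.

Therefore $\sigma_\infty$ annihilates all $z^k$ with $k\ge0$. By the theorem of F. and M. Riesz, $\sigma_\infty=zH_1\,d\theta$ with $H_1\in H^1$. Equivalently, $\sigma_\infty=H\,dt/2\pi i$, where $H=\widehat{\sigma_\infty}$ in $G$. Taking $h=\mathcal P(b^{-2})$ in (4.2), we get
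$$b^{-2}K\to H\quad\text{uniformly on each }\Gamma_{\rm out}.\tag{4.3}$$

Apply (4.1) to $X=e_1$. The inner integral vanishes and the left side equals $1$, so
$$1=\int Y_1^\infty\,d\sigma_\infty.\tag{4.4}$$
It follows that $H\not\equiv0$, that $|Y_1^\infty|=1$ a.e., and that $Y_1^\infty\sigma_\infty\ge0$. Since $|Y_1|\le1$, the weak convergence $Y_1\to Y_1^\infty$ in $L^2(\mathbb T)$ is strong. This proves (i).

The function $zH_1Y_1^\infty$ is nonnegative on $\mathbb T$, so it extends by reflection. Its winding number on circles just inside $\mathbb T$ is therefore at most $0$. Hence that of $Y_1^\infty$ is at most $-1$. By the argument principle, $e_1=b^{-2}Y_1$ eventually has at least $2n+1$ zeros inside any $\Gamma_{\rm out}$ sufficiently close to $\Gamma$. This proves (ii).

**Step 3: comparing the denominators.** Write $a^\infty=\bar w/w$ on $\mathbb T$, with $w$ holomorphic and zero-free on $\overline{\mathbb D}$. The function $a^\infty(Y_2^\infty-Y_1^\infty)=\lim b_1b_2\Delta$ is in $H^\infty$. Hence so is $|w|^2(Y_2^\infty-Y_1^\infty)$, and
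$$\int|w|^2\bigl(1-Y_2^\infty/Y_1^\infty\bigr)\,d|\sigma_\infty|=0.$$
As $|Y_2^\infty|\le1$, we conclude that $Y_2^\infty=Y_1^\infty$. Taking $\lambda_1$ close to $1$, we thus have
$$\Lambda:=\max_{|z|\le\lambda_1}|b_1b_2\Delta|\to0.$$

The limit of $\alpha_1$ is zero-free. So on $|z|\le\lambda_1$ there are uniformly bounded holomorphic rows $\ell$ with $\ell\alpha_1=1$. There
$$\alpha_2=\chi\alpha_1+O(\Lambda),\qquad\chi=\ell\alpha_2,$$
and $\chi$ is bounded above and away from zero. Applying the first row of $U_n$, we get $\log a=\log\chi+O(\Lambda)$ on $|z|=\lambda_1$.

Hence the negative-power part of the Laurent series of $\log a$ is $O(\Lambda)$ for $|z|\ge\sqrt{\lambda_1}$. Since $\log a$ is imaginary on $\mathbb T$, it equals a constant plus $O(\Lambda)$ in a fixed neighborhood of $\mathbb T$.

Let $Q$ be a rational function whose zeros are the poles of $r_2$ and whose poles are those of $r_1$. Then $\log Q$ is holomorphic near $E$, and $\log(Q/a)$ is holomorphic in $G$. So, up to a constant, $\log Q$ is the Cauchy integral of $\log a$. Normalizing $Q$, we obtain
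$$Q=1+O(\Lambda)\ \text{ in a fixed neighborhood of }E,\qquad Q\Delta\in\mathcal T.\tag{4.5}$$

**Step 4: the second-order inequality.** Suppose from now on that $r_1\ne r_2$. Put $\delta=\|\Delta\|_{L^2(\nu)}$. Apply (4.2) to $h=Q\Delta$ on a curve $\Gamma_{\rm out}$ that avoids the zeros of $H$. By (4.3), $b^2\Delta=O(\delta)$ on that curve. Therefore
$$b_1b_2\Delta=O(\delta)\ \text{ locally uniformly in }\mathbb D,\qquad\Lambda\le C\delta,\qquad\|\Delta\|_E\le e^{o(n)}\delta.\tag{4.6}$$
The last bound follows from the maximum principle, on letting $\Gamma_{\rm out}$ approach $\Gamma$. In particular, $\delta>0$.

Let $\psi=1-|e_2|^2$, which is nonnegative on $\Gamma$. On the support of $\nu$,
$$\psi+|\Delta|^2=-2\operatorname{Re}(\bar e_1\Delta).\tag{4.7}$$
Since $\sigma$ annihilates $Q\Delta$,
$$\int\psi\,d\nu+\delta^2=-2\operatorname{Re}\int(1-Q)\Delta\,d\sigma\le C\Lambda\delta.\tag{4.8}$$
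Thus $\delta\le C\Lambda\to0$ and $\int\psi\,d\nu\le C\delta^2$.

The measures $m_n=\Delta\sigma/\delta$ have total variation at most $1$. Let $m$ be their weak$^*$ limit. We shall prove that $m=0$. This will finish the proof. Indeed, by (4.5) and (4.6) the functions $(1-Q)/\delta$ form a precompact family in $C(\Gamma)$. So the middle term of (4.8) will be $o(\delta^2)$, which is absurd.

By (4.7), the measure $m$ is purely imaginary. Its mass is zero, since $\int dm_n=\int(1-Q)\,dm_n=O(\Lambda)$. By (4.2) and (4.5),
$$\Delta K/\delta\to\widehat m\quad\text{locally uniformly in the interior of }E.\tag{4.9}$$

**Step 5: flatness near the extremal points.** For $z\in\mathbb T$ let
$$\omega(z)=\max_{|z'-z|\le2/n}|Y_2(z')-Y_1(z)|.$$
We claim that $\int\omega\,d\nu\to0$.

By the three circles theorem, $|Y_2|\le1+C(1-|z|)$ inside $\mathbb T$. Outside, $|Y_2|\le|b|^2\le e^{Cn(|z|-1)}$. So $\omega$ is uniformly bounded.

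As in Step 2, $Y_2\to Y_1^\infty$ in $L^2(\mathbb T)$. Since $b^{-2}\to0$ weakly, it follows that $e_2\to0$ locally uniformly in the interior of $E$. Put $z^\circ=(1-1/n)z$ and apply (4.1) to $X=b^{-2}(z)Y_2(z^\circ)$. On $\Gamma_{\rm in}$ we have $X=O(|e_2(z^\circ)|)\to0$. By (4.3) and (4.4), the outer integral tends to $1$. Hence
$$\int\overline{Y_1(z)}\,Y_2(z^\circ)\,d\nu\to1,$$
and so $Y_2(z^\circ)-Y_1(z)\to0$ in $L^2(\nu)$.

Now let $z_n\in\operatorname{supp}\nu$ satisfy $Y_2(z_n^\circ)-Y_1(z_n)\to0$. The functions $\zeta\mapsto Y_2(z_n(1+\zeta/n))$ form a normal family in $\mathbb C$. Each limit is bounded by $1$ in the left half-plane and is unimodular at $\zeta=-1$, so it is constant. Thus $\omega(z_n)\to0$, and the claim follows.

Let a dot denote differentiation in $\theta=\arg z$, extended off $\mathbb T$ as $iz\,d/dz$. Fix a point of $\operatorname{supp}\nu$. There $\psi\le2\omega$. By Cauchy's estimates, $|\dot Y_2|\le Cn\omega$ and $|\ddot\psi|\le Cn^2\omega$ within angular distance $1/n$ of that point. Use Taylor's formula with step $\pm n^{-1}\sqrt{\psi/2\omega}$. Since $\psi\ge0$, it gives the local form of Glaeser's inequality,
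$$|\dot\psi|\le Cn\sqrt{\psi\omega}.$$

Put $Z=Y_2-Y_1=b^2\Delta$. At the same point $|Y_1|$ is maximal, so $\operatorname{Re}(\bar Y_1\dot Y_1)=0$. Consequently
$$-\dot\psi/2=\operatorname{Re}(\bar Y_1\dot Z)+\operatorname{Re}(\bar Z\dot Y_2).$$
By the Cauchy–Schwarz inequality,
$$\int|\operatorname{Re}(\bar Y_1\dot Z)|\,d\nu\le Cn\int\bigl(\sqrt{\psi\omega}+|\Delta|\,\omega\bigr)\,d\nu=o(n\delta).\tag{4.10}$$

**Step 6: conclusion.** Suppose that $\widehat m\not\equiv0$ in the interior of $E$. Let $g$ be holomorphic near $\Gamma$ and real on $\Gamma$. Apply (4.1) to
$$X=\frac{g\,b^{-2}\dot Z}{n\delta}=g\left(\frac{\dot\Delta}{n\Delta}+\frac{2\dot b}{nb}\right)\frac\Delta\delta,$$
with $\Gamma_{\rm in}$ avoiding the zeros of $\widehat m$. By (4.10), the real part of the left side tends to $0$. By (4.3) and (4.6), so does the outer integral.

Near $\Gamma_{\rm in}$ the function $K$ is bounded, so (4.9) and (4.6) give $c\le|\Delta|/\delta\le e^{o(n)}$. The gradient of the harmonic function $\log|\Delta|$ is therefore $o(n)$ on $\Gamma_{\rm in}$. Moreover, $\dot b/(nb)\to i\kappa$, where $\kappa$ is holomorphic near $\mathbb T$ and positive on $\mathbb T$.

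Replacing $g$ by $g/\kappa$, we conclude that the functional
$$\mathcal L(g)=\frac1{2\pi i}\oint_{\Gamma_{\rm in}}g\,\widehat m\,dt$$
is real whenever $g$ is real on $\Gamma$.

Let $\zeta$ map $E$ conformally onto $\overline{\mathbb D}$. By Cauchy's theorem, $\mathcal L(\zeta^k)=0$ for $k\ge0$. By reality, $\mathcal L(\zeta^{-k})=0$ as well. Hence $\widehat m\equiv0$ in the interior of $E$, contrary to our supposition.

So $\widehat m$ vanishes in the interior of $E$. As $m$ also has mass zero, it annihilates all $z^k$ with $k\ge0$. Being purely imaginary, it annihilates their conjugates too. Thus $m=0$. ∎

### 4.2. Proof of Theorem 2

Let $F$ be Stahl's contour. We prove (2.1) with $\beta_n=\varphi^n$ and $\epsilon_n=\tau^{2n}$. Lemma 6 then gives regularity, and with Theorem 1 it gives $\rho_n\asymp\tau^{2n}$. Therefore $\mathcal N_\gamma$ has bounded gaps whenever $1+\gamma<\tau^{-2}$, and the theorem follows.

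After multiplying $(v,p)$ by a constant, the size of a pair is measured by
$$N=\max\bigl(|v|e^{-nu},\,|R|e^{nu}\bigr).$$
Let $V$ be the finite set consisting of the endpoints of the arcs, the poles of $f$ off $F$, and the points of $F$ where an adjacent branch is singular or the jump vanishes.

**Lemma 8.** *Each point of $V$ has a local coordinate $\eta$, possibly ramified, such that for small fixed $\delta$, all large $n$ and all $v,p$,*
$$\sup_{\delta/2\le|\eta|\le\delta}N\le Cm,\qquad\text{where }m:=\sup_{\delta\le|\eta|\le2\delta}N.$$

Assume the lemma, and suppose that (2.1) fails. Then there are pairs, with $n\to\infty$, such that $\|N\|_{\mathbb T}\to0$ while the supremum of $N$ outside the disks $|\eta|<\delta$ equals $1$. By the lemma, $N\le C$ outside the disks $|\eta|<\delta/2$. The two constants theorem then shows that $N\to0$ locally uniformly in the complement of $F$ and of these smaller disks, up to $\mathbb T$.

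Near a point of $F\setminus V$ we have $u=|\operatorname{Re}\zeta|$. The branches $f_\pm$ from the two sides are holomorphic and take distinct values. The functions $B_\pm=(f_\pm v-p)e^{\pm n\zeta}$ are holomorphic in a full neighborhood, and $N\asymp\max|B_\pm|$ there. By Vitali's theorem, $N\to0$ near that point too. Thus $N\to0$ uniformly outside the disks $|\eta|<\delta$, a contradiction.

*Proof of Lemma 8.* At a pole off $F$, apply the maximum principle to $A$ and to $\eta^dB$, where $d$ is the order of the pole.

At a point of $F$, use (3.2) and put $\zeta=\eta^q$. Choose $q$ so that $\ell=kq/2$ is an integer, $\ell\ge2$, and all branches of $f$ are meromorphic in $\eta$. Let $\xi=\eta^\ell$ and $\xi_j=(-1)^j\xi$. The disk splits into $2\ell$ consecutive sectors $S_j$, on which $u=\operatorname{Re}\xi_j$ and $f=f_j$.

Multiplying $f$ and $p$ by a power of $\eta$, we may assume that the $f_j$ are holomorphic. The jumps $h_j=f_{j+1}-f_j$ are not identically zero. Take $\delta<1/4$ so small that Lemma 7 applies on $|\eta|\le2\delta$ and the nonzero differences $f_i-f_j$ vanish there only at $0$. We may assume that $v\not\equiv0$.

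Put $R_j=f_jv-p$ and $B_j=R_je^{n\xi_j}$. On $S_j$ we have $N=\max(|ve^{-n\xi_j}|,|B_j|)$ and
$$B_{j+1}=h_jve^{-n\xi_j}+e^{-2n\xi_j}B_j,\qquad B_{j-1}=-h_{j-1}ve^{-n\xi_j}+e^{-2n\xi_j}B_j.\tag{4.11}$$
In particular, $|B_j|\le CN$ on $S_{j-1}\cup S_j\cup S_{j+1}$. The multiplier $e^{-2n\xi_j}$ is unimodular on the sides of $S_j$ and tends to zero inside, so (4.11) plays the role of the boundary relation of [BY1].

Choose smooth functions $\theta_j$ of $\arg\eta$ with the following properties: $\theta_j=1$ on $S_j$; it falls to $0$ within the middle thirds of $S_{j\pm1}$; and the $\theta_j$ of each parity sum to $1$.

*Case 1: all $f_j$ of one parity, say odd, equal the same germ $f_*$.* Then $B_*=(f_*v-p)e^{-n\xi}$ is holomorphic in the disk, so $|B_*|\le Cm$. Let $\Pi$ be the product of the $f_j-f_*$ over even $j$, and set
$$Z=\sum_{j\text{ even}}\frac{\theta_j\Pi B_j}{f_j-f_*}=\Pi ve^{n\xi}+B_*e^{2n\xi}\sum_{j\text{ even}}\frac{\theta_j\Pi}{f_j-f_*}.$$
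Then $\bar\partial Z$ is supported in the odd sectors, where $|e^{2n\xi}|\le1$. Hence $|\bar\partial Z|\le Cm/|\eta|$. By the Cauchy–Pompeiu formula, $|Z|\le Cm$ on $\delta/2\le|\eta|\le\delta$. On that annulus $N\le C(|Z|+|B_*|)$, and the lemma follows.

*Case 2: otherwise.* Adjacent germs are distinct, so each germ now occurs in fewer than $\ell$ sectors. We proceed in three stages.

**Gluing.** There are holomorphic functions $w_j$ on $S_{j-1}\cup S_j\cup S_{j+1}$ such that
$$w_{j+1}h_j=-w_{j-1}h_{j-1}\ \text{ on }S_j,\qquad|\eta|^C\le|w_j|\le|\eta|^{-C}.$$
Indeed, for each parity, one full turn of this recursion multiplies the initial function by $\eta^de^{g(\eta)}$, where $d$ is an integer and $g$ is holomorphic. This factor is cancelled if we start from
$$\exp\Bigl\{-\frac1{2\pi i}\Bigl(\frac d2\,s(s-2\pi i)+s\,g(\eta)\Bigr)\Bigr\},\qquad s=\log\eta.$$

Let $Z$ be the vector whose two entries are the sums $\sum\theta_jw_jB_j$ over even and over odd $j$. By (4.11), on $S_j$,
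$$w_{j+1}B_{j+1}-w_{j-1}B_{j-1}=(w_{j+1}-w_{j-1})e^{-2n\xi_j}B_j.$$
It follows that
$$|\eta|^CN\le|Z|\le|\eta|^{-C}N,\qquad|\bar\partial Z|\le|\eta|^{-C}e^{-n|\eta|^\ell}|Z|.$$

Put $r_n=(L\log n/n)^{1/\ell}$, with a fixed $L$ so large that $|\bar\partial Z|\le|Z|/n$ for $|\eta|\ge r_n$. Let $P\ge0$ be an integer. Subtracting from $\eta^PZ$ the Cauchy transform of its $\bar\partial$-derivative, we get for large $n$
$$\max_{r_n\le|\eta|\le\delta}|\eta^PZ|\le2\max_{|\eta|\in\{r_n,\delta\}}|\eta^PZ|.\tag{4.12}$$
It is now enough to prove, for some fixed $K$, that
$$m_0:=\max_{|\eta|=r_n}N\le n^Km.\tag{4.13}$$
The lemma then follows from (4.12) with a large fixed $P$.

**A Wronskian.** Let $X$ be given by Lemma 7 for the distinct germs among the $f_j$. Put $y=p/v$ and
$$W=v^2\bigl(y'-X(\eta,y)\bigr).$$
This function is smooth in the punctured disk and is $O(1/|\eta|)$ at $0$. By (3.3),
$$|\bar\partial W|=|X_{\bar y}|\,|W|\le C|W|/|\eta|.$$
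Also $W=R_jv'-R_j'v+O(|vR_j/\eta|)$ for every $j$. So Cauchy's estimates on disks of radius $1/n$ give $|W|\le Cnm^2$ on $|\eta|=3\delta/2$.

By the similarity principle [Ve], $We^{-w}$ is holomorphic in the punctured disk, where $w$ is the Cauchy transform of $\bar\partial W/W$. Since $|w|\le C\log(1/|\eta|)$, the pole at $0$ has bounded order. Hence
$$|W|\le n|\eta|^{-C}m^2\qquad\text{for }|\eta|\le\delta.\tag{4.14}$$

**Proof of (4.13).** Suppose that $m_0=1$ and $m\le n^{-K}$. Below, $C$ depends neither on $K$ nor on a large parameter $\Lambda$, while $C_\Lambda$ may depend on $\Lambda$.

By (4.12) with $P=0$, we have $N\le n^C$ on $r_n\le|\eta|\le\delta$. So $\Omega=(|v|^2+|p|^2)^{1/2}$ satisfies $\Omega\le n^Ce^{nu}$ there. Moreover, $\Omega\ge cn^{-L}$ at some point of $|\eta|=r_n$.

Let $J(r)$ be the mean of the subharmonic function $\log\Omega$ on $|\eta|=r$. Poisson's inequality on $|\eta|\le2r_n$ and the monotonicity of $J$ give
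$$J(r)\ge-C\log n\qquad\text{for }r\ge2r_n.\tag{4.15}$$
By the minimum modulus theorem [Le, Ch. I, Thm. 11], there is $r\in[\Lambda r_n,2\Lambda r_n]$ such that $\Omega\ge n^{-C_\Lambda}$ on $|\eta|=r$. On this circle, wherever $y$ is within distance $1$ of some $f_j$, (4.14) yields
$$|y'-X(\eta,y)|\le n^{C_\Lambda-2K}.$$

Distinct germs differ by at least $n^{-C_1}$ on the circle, with $C_1$ independent of $\Lambda$. Put $\varepsilon=n^{-C_1-1}$, and take $K$ large in terms of $\Lambda$. By (3.3) and Gronwall's inequality, if $|y-f_j|<\varepsilon$ at one point of the circle, then $|y-f_j|\le C\varepsilon$ on all of it. This can happen for at most one germ.

Hence, for at least $\ell+1$ indices $j$, we have $|v|\le|R_j|/\varepsilon$ on the circle. On the corresponding sectors $\Omega\le n^Ce^{-nu}$. The mean of $u$ over the arc of each sector is $2r^\ell/\pi$. Therefore
$$J(r)\le C\log n-\frac{2nr^\ell}{\pi\ell}\le\Bigl(C-\frac{2L\Lambda^\ell}{\pi\ell}\Bigr)\log n.$$
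For large $\Lambda$ this contradicts (4.15). ∎

### 4.3. Proof of Theorem 3

By Theorem 1, it suffices to prove that $f$ is regular and that $\liminf s_{n-1}/s_n>1$.

We recall the following facts from [AAK]. The $s_n$ are the singular values of the Hankel operator $v\mapsto P_-(fv)$ on $H^2$, where $P_-$ is the projection onto the negative frequencies. There are orthonormal vectors $v_n$ with $P_-(fv_n)=s_n\bar z\bar v_n$. If $s_n$ is simple, the inner factor of $v_n$ is a Blaschke product of degree $n$.

In cases (a) and (b), a suitable choice of $\Psi$ gives
$$f(z)=\int_{-r}^r\frac{d\mu(x)}{z-x}+\text{a function holomorphic on }\overline{\mathbb D}.$$
Here $\mu$ now denotes the pulled-back measure divided by $\Psi'$. In (a) it has constant sign, which we may take to be positive. In (b) it satisfies the same hypotheses as before.

For $h\in H^\infty$ we have $\frac1{2\pi i}\oint_{\mathbb T}hR\,dz=\int hv\,d\mu$. Take $h(z)=\pi(z)\overline{v(\bar z)}$, where the polynomial $\pi$ satisfies $|\pi\,d\mu/d|\mu|-1|\le1/2$. This gives
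$$\int|v|^2d|\mu|\le C\|v\|_2\|R\|_2.\tag{4.16}$$
Moreover, $hR-\int hv\,(z-x)^{-1}d\mu$ belongs to $H^\infty$. So, for fixed $\lambda\in(r,1)$,
$$\max_{|z|=\lambda}|hR|\le C\Bigl(\|hR\|_{\mathbb T}+\int|hv|\,d|\mu|\Bigr).\tag{4.17}$$

**(a)** The $s_n$ are the eigenvalues of the form $\int|v|^2d\mu$ on $H^2$. Multiplication by $z$ raises the codimension of a subspace by one, so the minimax principle gives $s_{n+1}\le r^2s_n$.

We may take $v_n$ real. The next argument follows [BPS]. Write $v_n=bw$, where $b=q/q^*$ is a Blaschke product of degree $n$ and $w$ is outer. The eigenvalue equation reads
$$s_nv_n(z)=\int\frac{v_n(x)}{1-xz}\,d\mu(x).$$
At the zeros of $b$ it shows that $\int v_nP\,d\mu/q^*=0$ for all polynomials $P$ with $\deg P<n$. So $v_n$ changes sign $n$ times on $[-r,r]$, and all zeros of $b$ lie there.

Applying the same orthogonality to $(1-b(x)b(z))/(1-xz)$, we obtain
$$s_nw(z)=\int\frac{b^2(x)w(x)}{1-xz}\,d\mu(x).$$
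The measure $b^2w\,d\mu$ has constant sign. Hence $|w|\asymp1$ on $|z|\le1/\lambda$.

Take $\beta_n=b$ and $\epsilon_n=s_n$. Let $|v|\le1$ and $|R|\le s_n$ on $\mathbb T$. By (4.16) and (4.17) with $h=v_n$, we have $|bR|\le Cs_n$ on $|z|=\lambda$. Now exchange the roles of $v$ and $v_n$. Since $|P_-(fv_n)|\asymp s_n/|b|$ on that circle, we get $|v/b|\le C$. This is (2.1).

**(b)** Use $\Phi$ and $\tau$ for $F=[-r,r]$. The variable $\omega=\Phi(z)$ ranges over the annulus $1<|\omega|<1/\tau$. We normalize it so that the two sides of $F$ correspond to $\omega$ and $1/\omega$. Below, $\langle\cdot\rangle_1$ and $\langle\cdot\rangle_2$ denote means over $|\omega|=1$ and over $|\omega|=1/\tau$.

Write $\int g\,d\mu=\langle gk\rangle_1$, with $k(\omega)=k(1/\omega)$. Let $S$ be the Szegő function of $k$. It is outer in $|\omega|>1$, and on the unit circle
$$S(\omega)S(1/\omega)=k,\qquad|S|^2\asymp|k|.$$
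The last relation holds because the conjugate of a Dini-continuous function is bounded.

Put $D=|dz/d\varphi|$ on the outer circle. Multiplying $S$ by $e^{\chi(\omega)-\chi(1/\omega)}$, with $\chi$ holomorphic on $|\omega|\le1/\tau$, we can arrange that $2|S|^2=\kappa D$ on that circle for a constant $\kappa$. The Taylor coefficients of $\chi$ are found one at a time, since $x\mapsto x\tau^{-j}-\bar x\tau^j$ is invertible for $j\ge1$.

Take $\beta_n=\varphi^n$ and $\epsilon_n=\tau^{2n}$. Let $|v|\le1$ and $|R|\le\tau^{2n}$ on $\mathbb T$. By (4.16), $SA$ is bounded in the Hardy space $H^2$ of the annulus. So $|A|\le C$ on $|z|=\lambda$. The function $h=\tau^n(\omega^n+\omega^{-n})$ is holomorphic in $\mathbb D$, and (4.17) gives $|B|\le C$ on the same circle. By Lemma 6, $f$ is regular and $s_n\asymp\tau^{2n}$.

Suppose that $s_{n-1}/s_n\to1$ along a subsequence, on which $s_n\tau^{-2n}\to\varsigma>0$. Let $v$ be $v_n$ or $v_{n-1}$, take $R=P_-(fv)$, and form the pair of level $n$.

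By Lemma 4, this pair is locally bounded in $\lambda<|z|<1$. On $\mathbb T$ we have $B=(\varsigma+o(1))\bar z\bar A$, so $A$ is bounded near $\mathbb T$ by reflection. Also, $SA$ is bounded in $H^2$ of the annulus by (4.16). We thus obtain two limits $A$ that are orthonormal in $L^2(\mathbb T)$.

Let $\pi$ be a Laurent polynomial. Test the relation $\int hv\,d\mu=(1+o(1))\,s_n(h,v)_{L^2}$ with
$$h=\tau^n\bigl(\omega^n\pi(\omega)+\omega^{-n}\pi(1/\omega)\bigr).$$
Writing $\tilde A=SA$, we find in the limit
$$2\bigl\langle\pi(\omega)S(\omega)\tilde A(1/\omega)\bigr\rangle_1=\varsigma\,\langle\pi\bar AD\rangle_2.$$
So $2S(\omega)\tilde A(1/\omega)$ on the inner circle and $\varsigma\bar AD$ on the outer circle are the boundary values of a single $H^1$ function in the annulus.

Since $S$ is outer, $\tilde A(1/\omega)$ extends as an $H^2$ function in the annulus. On the outer circle,
$$\kappa\tilde A(1/\omega)=\varsigma\,\overline{\tilde A(\omega)}.$$
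For $\tilde A=\sum a_j\omega^j$ this says $\kappa\tau^{2j}a_j=\varsigma\bar a_j$. Hence $\tilde A$ is a monomial whose exponent is determined by $\varsigma$. The two limits are then proportional, a contradiction.

**(c)** We may take $E=\{|t|\le\varrho\}$ and $z=\varrho/t$. The diagonal Padé approximants $p_n/q_n$ to $e^t$, with $q_n(0)=1$, satisfy locally uniformly [Br]
$$q_n\to e^{-t/2},\qquad q_ne^t-p_n=(-1)^nc_nt^{2n+1}\bigl(e^{t/2}+o(1)\bigr),\qquad c_n=\frac{n!^2}{(2n)!\,(2n+1)!}.$$
Put $\beta_n=z^n$ and $\epsilon_n=c_n\varrho^{2n+1}$. The choices $(v,p)=z^j(q_j,p_j)$ with $j=n$ and $j=n+1$ give pairs of level $n$. These behave like $(e^{-t/2},\pm z^{-1}e^{t/2})$ and $(ze^{-t/2},0)$.

The determinant of any two pairs belongs to $H^\infty$, and for these two it is $\mp1+o(1)$. By Cramer's rule and the maximum principle, (2.1) holds.

Clearly $s_n\le C\epsilon_n$. Suppose that some $g=p/b$ with $\deg b\le n$ had an error smaller than $\min_{\mathbb T}|f-p_n/q_n|$. Then $g-p_n/q_n$ would have winding number $-(2n+1)$ on circles close to $\mathbb T$, although it has at most $2n$ poles in $\mathbb D$. This is impossible. So $s_n\asymp\epsilon_n$, and $s_{n-1}/s_n\to\infty$. ∎

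## 5. Examples

**Two branch points.** Let $a_1\ne a_2$ lie in $G$, and let $0<|\alpha|<1$ be real. The functions
$$\Bigl(\frac{t-a_1}{t-a_2}\Bigr)^\alpha\qquad\text{and}\qquad\log\frac{t-a_1}{t-a_2}$$
are holomorphic off the geodesic arc joining $a_1$ to $a_2$, and their jumps satisfy the hypotheses of Theorem 3(b). The problem is invariant under Möbius maps. Hence $t^\alpha$ and $\log t$ have unique best approximants of all large degrees on every closed analytic Jordan domain that avoids $0$.

**Analytic arcs.** Let $F$ be any analytic arc, and let $G$ be the image of a thin ellipse with foci $\pm1$ under its parametrization. Then $F$ is a geodesic arc of $G$. After a Möbius map, Theorem 3(b) applies on the complement of $G$ to the Cauchy integrals with Dini-continuous non-vanishing density that are interpolated in [BY1].

**Real data.** If $E$ and $f$ are symmetric about the real line, a unique best approximant has real coefficients. In Theorem 3(a), complex coefficients therefore give no improvement in large degree.

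**Stagnation.** Let $f$ be an even algebraic function on the unit disk. Its Hankel matrix has the block form $\left(\begin{smallmatrix}0&\mathsf H\\ \mathsf H&0\end{smallmatrix}\right)$, so $s_{2m}=s_{2m+1}$ and $\rho_{2m}/\rho_{2m+1}\to1$. Thus $\mathcal N_\gamma$ can omit infinitely many degrees, and Theorem 2 makes no claim about them.
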